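\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.0in]{geometry}

\newcommand{\AM}{\mathrm{AM}}
\newcommand{\coAM}{\mathrm{coAM}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\psd}{\mathrm{psd}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bG}{\mathbf{G}}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rep}{rep}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{fact}[lemma]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\title{Pseudo-Deterministic Proofs for Isomorphism of Tensors,\\ Lattices, and Matrix Group Actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
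In a \emph{pseudo-deterministic} Arthur--Merlin proof ($\psd\AM$), an untrusted prover helps a verifier find one canonical solution of a search problem, and cannot steer the verifier to any other solution. Goldwasser, Grossman and Holden gave such a proof for graph isomorphism. We extend their theorem from permutations to arbitrary matrix groups over finite fields of small characteristic.

Our results are as follows.
\begin{itemize}
\item Every coset of every subgroup of $\GL_n(p)$ has a canonical element that can be certified in constant rounds, by a verifier running in time $\mathrm{poly}(n,p)$.
\item Finding an isomorphism is in $\psd\AM$ for every efficient action of a matrix group over a finite field of polynomially bounded characteristic. This covers tensors, algebras, cubic forms and codes, with graphs as a special case.
\item Finding an isomorphism between two lattices is in $\psd\AM$.
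\end{itemize}
The results are unconditional and hold for all inputs. The proofs use the classification of finite simple groups.
\end{abstract}

\section{Introduction}

Gat and Goldwasser \cite{GG} call a randomized search algorithm \emph{pseudo-deterministic} if, on each input, almost all of its executions return one and the same solution. Goldwasser, Grossman and Holden \cite{GGH} carried this notion over to interactive proofs. They showed that $\NP$-complete search problems have no constant-round pseudo-deterministic proofs unless the polynomial hierarchy collapses. Their main positive result is that graph isomorphism does have one: the verifier can be convinced that a given isomorphism is the lexicographically first.

That proof fixes the image of one vertex at a time. It works because $S_n$ has a chain of subgroups, each of small index in the previous one, so the prover can refute all earlier candidates one by one. Many other isomorphism problems ask for a change of basis instead of a permutation. The central example is tensor isomorphism, to which graph isomorphism reduces and to which many problems on groups, algebras and polynomials are equivalent \cite{GQ1}. In this work we give pseudo-deterministic proofs for these problems.

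\subsection{Our Contribution}

The isomorphisms between two objects form a coset, so our task is to single out one element of a coset of a matrix group. The method of \cite{GGH} meets two obstacles here. First, for $n\ge5$ every proper subgroup of $\GL_n(2)$ has index at least $2^n-1$, so there are too many candidates to refute. Second, finding the lexicographically first element of a coset of a matrix group is $\NP$-hard. Indeed, the first columns of the matrices in a coset can be the orbit of any nonzero string under any permutation group, and finding the first string in such an orbit is $\NP$-hard \cite{BL}. We therefore need a different canonical element.

\medskip\noindent{\bf Our Results}
\begin{itemize}
\item (Theorem \ref{thm:coset}.) There is a rule $\rep$ that selects an element $\rep(X)\in X$ from every coset $X$ of every subgroup of $\GL_n(p)$. It does not depend on the generators that describe $X$, and it can be verified by an $\AM$ protocol in time $\mathrm{poly}(n,p)$.

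\item (Theorem \ref{thm:iso}.) Let $G\le\GL_n(p^e)$ be given by generators and act on strings in polynomial time, with $p$ written in unary. Given $a$ and $b$, finding $g\in G$ with $g\cdot a=b$ is in $\psd\AM$. The theorem of \cite{GGH} is the case of permutation matrices acting on graphs.

\item (Theorem \ref{thm:lattice}.) Finding an isomorphism between two lattices, of arbitrary rank, is in $\psd\AM$.

\item (Corollary \ref{cor:oracle}.) Isomorphisms of tensors in small characteristic, and of lattices, can be found in deterministic polynomial time with an oracle for a language in $\AM\cap\coAM$.
\end{itemize}

The idea is to let Sylow's theorem do the work of the lexicographic order. Let $X=xH$ and $H'=xHx^{-1}$. Suppose we can certify canonical Sylow $2$-subgroups $P$ of $H$ and $P'$ of $H'$. The two choices are made independently, and yet some element of $X$ must conjugate $P$ to $P'$. The elements that do so form a smaller coset, unless $P$ is normal in $H$. In that case $H$ is solvable by the Feit--Thompson theorem, and we treat solvable groups directly.

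The difficult part is to choose a Sylow subgroup when $H$ involves a large simple group $T$ of Lie type in characteristic $p$. Such a group has no small permutation action, and even naming one nontrivial element of it is a problem. We obtain an element by the pigeonhole principle, from a module that is barely larger than $T$. We then obtain an involution from the automorphisms that invert this element.

\subsection{Other Related Work}

Babai \cite{Bab} showed that the order and much of the normal structure of a matrix group can be verified in $\AM$, and we rely on this throughout. Those objects are determined by the abstract group, whereas we must choose among exponentially many conjugate objects. Murray and Roney-Dougal \cite{MR} compute canonical representatives for the cosets of a classical group in its conformal group. The later pseudo-deterministic proofs of Goemans, Goldwasser and Holden \cite{GGH2} concern efficient provers for polynomial-time problems.

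A deterministic polynomial-time search-to-decision reduction would put tensor isomorphism in $\psd\AM$. The reductions of Grochow and Qiao \cite{GQ2,GQ4} take moderately exponential time in this setting. They are polynomial for $p$-groups of class $2$ and exponent $p$ given by exponentially larger Cayley tables. Haviv and Regev \cite{HR} placed the decision version of lattice isomorphism in $\coAM$. We know of no earlier $\psd\AM$ protocol for tensors, lattices, or cosets of general matrix groups.

Several techniques come from computational group theory. Our use of Clifford theory for solvable groups follows Luks \cite{Luks}. Computing with Sylow subgroups and the Frattini argument goes back to Kantor \cite{Kan}. Separating simple groups with small permutation actions from those of Lie type in characteristic $p$ follows Babai and Beals \cite{BB}.

\section{Definitions}

In this section we recall the class $\psd\AM$ and set up a way of composing proofs about groups. For a relation $R$, let $L_R$ be the set of $x$ for which some $(x,y)\in R$.

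\begin{definition}[Pseudo-deterministic $\AM$ \cite{GGH}]
A relation $R$ is in $\psd\AM$ if there are a polynomial-time verifier $\mathcal V(x,r,z)$, with $r,z$ of polynomial length, and a solution $s(x)$ for each $x\in L_R$, such that each of the following has probability at least $2/3$ over $r$.
\begin{enumerate}
\item For $x\in L_R$, some $z$ gives the output $s(x)$.
\item For $x\in L_R$, every $z$ gives the output $s(x)$ or $\bot$.
\item For $x\notin L_R$, every $z$ gives the output $\bot$.
\end{enumerate}
\end{definition}

The prime $p$ is always written in unary. A subgroup $H\le\GL_n(p)$ is \emph{described} by any list of generators, and a coset $xH$ by any of its elements together with generators of $H$. Chains of subgroups have length at most $n^2\log_2p$, so short descriptions exist. We write $\Rad(H)$ for the largest solvable normal subgroup of $H$, and $Z(H)$ for its center.

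Subspaces and affine subspaces are named by their reduced echelon forms. These also fix a basis for each section $U/U_0$ of $\F_p^n$. The word ``first'' refers to the order of a given list, or otherwise to the lexicographic order of names.

\begin{definition}[Certifiable operation]
An \emph{operation} is a partial function whose arguments and values are strings, subgroups, cosets, or tuples or sets of these. Its value depends on the subgroups and cosets as sets of matrices, and not on their descriptions. It is \emph{certifiable} if an $\AM$ protocol, given descriptions of a valid argument and of a claimed value, accepts with high probability when the claim is true and rejects with high probability otherwise.
\end{definition}

\begin{lemma}\label{lem:compose}
(a) An operation computed in polynomially many certifiable steps, with intermediate results of polynomial size, is certifiable.

(b) If $s$ selects solutions of $R$ of polynomial length and $\{(x,s(x)):x\in L_R\}\in\AM$, then $R\in\psd\AM$.
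\end{lemma}
\begin{proof}
(a) The prover sends all intermediate results. The verifier checks the control flow and runs the protocols for all steps in parallel, with exponentially small error. If some result is wrong, the earliest wrong step has a correct and hence valid argument, so its protocol rejects. Protocols with constantly many rounds collapse to $\AM$ \cite{BM}.

(b) Suppose solutions have at most $m$ bits, and reduce the error to $2^{-m-3}$. The prover's message is a solution $y$ together with a proof that $y=s(x)$. A union bound over $y$ gives conditions 2 and 3.
\end{proof}

We use Lemma \ref{lem:compose}(a) without further mention. We also use the following known results.

\begin{fact}[\cite{BS,Bab}]\label{fact:babai}
Membership in a subgroup $H\le\GL_n(p)$ has polynomial-size certificates. The order of $H$ and the list of names of its composition factors are certifiable.
\end{fact}

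\begin{fact}[\cite{GS}]\label{fact:gs}
For a set $\Sigma$ of strings whose members have $\NP$ certificates, and a number $N$, there is an $\AM$ protocol that accepts if $|\Sigma|\ge0.9N$ and rejects if $|\Sigma|\le N/2$.
\end{fact}

\begin{fact}[\cite{Ron}]\label{fact:ronyai}
Given a basis of an algebra of $n\times n$ matrices over $\F_p$, a deterministic $\mathrm{poly}(n,p)$-time algorithm finds a composition series of $\F_p^n$. If the algebra is commutative and semisimple, it also finds the primitive idempotents.
\end{fact}

\begin{fact}[\cite{Sho,Len}]\label{fact:shoup}
Given structure constants of a field $E$ of order $p^d$, a deterministic $\mathrm{poly}(d,p)$-time algorithm outputs a list of elements that contains a generator of $E^*$.
\end{fact}

The echelon basis of the linear span of $H$ is computable from any generators and depends only on $H$. Applying Fact \ref{fact:ronyai} to it defines \emph{the composition series} of $\F_p^n$ under $H$. Similarly, \emph{the primitive element} of a field $E$ of matrices is the first generator of $E^*$ in the list that Fact \ref{fact:shoup} produces from the echelon basis of $E$. The prover certifies it by factoring $|E^*|$.

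\section{Certifying computations in matrix groups}

In this section we collect the operations that involve no choice. The arguments are in the style of \cite{Bab}. The point is that a prover who omits part of a stabilizer is claiming an orbit at least twice as large as the true one.

\begin{lemma}\label{lem:tools}
The following are certifiable for $H,K\le\GL_n(p)$.
\begin{enumerate}
\item The stabilizer $H_\omega$ of a string under a length-preserving polynomial-time action, and whether two strings lie in the same orbit.
\item The normalizer $N_H(K)$ and, if $H$ normalizes $K$, the stabilizer in $H$ of a coset $gK$ under conjugation.
\item For these actions, the subcoset $\{x\in X:x\omega=\omega'\}$ of a coset $X$, when it is nonempty.
\item Derived subgroups, centers, centralizers, and preimages of subgroups under polynomial-time homomorphisms between matrix groups.
\item The group $R=\Rad(H)$, and the set of subgroups $H_i\ge R$ for which $H_i/R$ is a simple factor of the socle of $H/R$.
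\end{enumerate}
\end{lemma}
\begin{proof}
For stabilizers and normalizers, the prover sends a subgroup $L\le H$, shows that its generators fix the object, and certifies $o=|H|/|L|$. The orbit has size $o$ if $L$ is the whole stabilizer, and at most $o/2$ otherwise. For strings, apply Fact \ref{fact:gs} to the orbit. For cosets, apply it to the union of the cosets in the orbit, with $N=o|K|$.

For normalizers, let $t=20\lceil\log_2|K|\rceil+1$. A random element enlarges a proper subgroup of $K$ with probability at least $1/2$. By Markov's inequality, at least a $0.9$ fraction of $K^t$ generates $K$. Apply Fact \ref{fact:gs} to the set of $t$-tuples that generate an $H$-conjugate of $K$, with $N=o|K|^t$.

To separate two orbits, certify their sizes. If these are equal, prove that the union is twice as large. For item 3, the prover adds one element of the subcoset to the stabilizer.

The derived subgroup is generated by conjugates of the commutators of the generators. The prover lists enough of them to generate a normal subgroup containing those commutators. Centers and centralizers are stabilizers of tuples of generators. A subgroup $L\le H$ is the preimage of $\bar L\le\varphi(H)$ exactly when $\varphi(L)=\bar L$ and $|L|=|\bar L||H|/|\varphi(H)|$.

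For item 5, the verifier checks that $R$ is solvable and normal in $H$. It checks that the $H_i/R$ are distinct, pairwise commuting, nonabelian simple subgroups of $H/R$ that are permuted by $H$. Using item 2, it checks that their product has trivial centralizer in $H/R$. The true subgroups pass these tests. Conversely, the tests force every minimal normal subgroup of $H/R$ to lie in the product. So the product is the socle, and $\Rad(H/R)=1$.
\end{proof}

\section{Pseudo-deterministic-$\AM$ algorithm for solvable groups}

In this section we choose canonical elements in solvable groups and their cosets. We show that a solvable group either has a small orbit, where the first point can be found by enumeration, or acts through a field, where discrete logarithms can be used. The first lemma does not require the whole group to be solvable, and we will use it again later.

\begin{lemma}\label{lem:small}
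For irreducible $H\le\GL_n(p)$ with $\Rad(H)\not\le Z(H)$, a certifiable operation returns a matrix $m$ whose orbit under conjugation by $H$ has size between $2$ and $n^4$.
\end{lemma}
\begin{proof}
Let $B$ be the last term of the derived series of $\Rad(H)$ that is not central in $H$, and let $A=Z(B)$. Both are normal in $H$, and $[B,B]\le Z(H)\cap B\le A$.

Suppose $A$ is not central in $H$. By Clifford's theorem its span $\mathcal A$ is a commutative semisimple algebra, of dimension at most $n$. If $\mathcal A$ is not a field, let $m$ be its first primitive idempotent. The group $H$ permutes the at most $n$ primitive idempotents, and it fixes none because it is irreducible. If $\mathcal A$ is a field, $H$ acts on it as a nontrivial group of at most $n$ automorphisms. Let $m$ be the first element of its echelon basis that $H$ moves.

Suppose $A$ is central in $H$. Then $A\ne B$, and $A$ lies in the field $E=\End_H(\F_p^n)$. Each $b\in B$ is an eigenvector for the $E$-linear conjugation action of $B$ on $\End_E(\F_p^n)$, with character $c\mapsto cbc^{-1}b^{-1}\in A$. Distinct cosets $bA$ give distinct characters, so $k=|B:A|\le n^2$.

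The prover lists representatives of these cosets. Let $m$ be the first nonzero matrix in the union of the subspaces $Eb$ for $b\in B\setminus A$. This is found by linear algebra and does not depend on the representatives. Writing $m=eb$, the orbits of $m$ and $b$ have the same size, which is at least $2$.

Since $b^k\in A$ is central, all conjugates of $b$ have the same $k$th power. Two conjugates in one coset of $A$ therefore differ by a $k$th root of unity in $E$. So the orbit has size at most $k^2\le n^4$.
\end{proof}

Let $V=\F_p^n$. The group $\GL(V)$ acts in polynomial time on the affine subspaces of $V$ and, diagonally, on those of $V\oplus V$. We call these \emph{flats}.

\begin{lemma}\label{lem:step}
For solvable $H\neq1$, certifiable operations return:
\begin{enumerate}
\item a flat $\omega$ that $H$ moves;
\item for each coset $X=xH$, a flat $\omega_X\in X\omega$;
\item flats $\omega_1,\dots,\omega_k\in H\omega$ such that $H$ is generated by $H_\omega$ and any $h_1,\dots,h_k\in H$ with $h_i\omega=\omega_i$.
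\end{enumerate}
\end{lemma}
\begin{proof}
If $H\omega$ has polynomial size, the verifier can list it. It then takes the whole orbit in item 3, and the first flat of $x(H\omega)$ in item 2. Let $0=V_0<V_1<\cdots$ be the composition series under $H$.

\emph{Case 1: $H$ is trivial on every factor.} The factors are one-dimensional. Let $v_j$ be the first vector of $V_j\setminus V_{j-1}$. Take the least $j$ such that $H$ moves $v_j$, and the largest $i$ such that $H$ moves $\omega=v_j+V_i$. Since $v_j+V_{i+1}$ is fixed, $|H\omega|\le p$.

In the other cases, let $W=U/U_0$ be the first factor on which the image $\bar H$ of $H$ is nontrivial.

\emph{Case 2: $\bar H$ is nonabelian.} Apply Lemma \ref{lem:small} to $\bar H$ and put
\[\omega=\{(u,u')\in U\times U:\ u'+U_0=m(u+U_0)\}.\]
The orbit of $\omega$ has the same size as the orbit of $m$.

\emph{Case 3: $\bar H$ is abelian.} Its span is a field $E$, over which $W$ is one-dimensional. Let $f=|E^*|/|\bar H|$, and let $\omega$ be the first basis vector of $W$, regarded as a coset of $U_0$. Then $H_\omega$ is the kernel of $H\to\bar H$. For item 3, take the single flat $\gamma^f\omega$, where $\gamma$ is the primitive element of $E$.

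For item 2, the section $W'=xU/xU_0$ and the field $E'$ spanned on it by $xHx^{-1}$ depend only on $X$. Let $v'$ be the first basis vector of $W'$, and $\gamma'$ the primitive element of $E'$. Then $X\omega=\{(\gamma')^jv':j\equiv j_0 \pmod f\}$ for a unique $0\le j_0<f$. Put $\omega_X=(\gamma')^{j_0}v'$. The prover certifies this by sending a discrete logarithm of $x\omega$.
\end{proof}

\begin{theorem}\label{thm:solvable}
For solvable $H\le\GL_n(p)$, certifiable operations return:
\begin{enumerate}
\item an element of any given coset $xH$;
\item a list of matrices that generates $H$;
\item given $P\trianglelefteq H$ and a prime $r$ dividing $|H:P|$, an element of $H$ of order $r$ modulo $P$.
\end{enumerate}
\end{theorem}
\begin{proof}
For item 1, replace $X$ by $\{x\in X:x\omega=\omega_X\}$, which is a coset of $H_\omega<H$. Repeat until one element remains.

For item 2, use item 1 to choose $h_i$ in each coset $\{h\in H:h\omega=\omega_i\}$. Output these, and continue with $H_\omega$.

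For item 3, let $H_0=H$ and $H_{i+1}=[H_i,H_i]P$. Take the least $i$ such that $r$ divides $|H_i:H_{i+1}|$. This quotient is abelian, so some generator of $H_i$ from item 2 has order divisible by $r$ modulo $H_{i+1}$. Take the first such generator $g$, let $o$ be its order modulo $P$, and output $g^{o/r}$.
\end{proof}

\section{Pseudo-deterministic-$\AM$ algorithm for Sylow $2$-subgroups}

In this section we certify a canonical Sylow $2$-subgroup of any matrix group. By Theorem \ref{thm:solvable} we can find involutions in solvable groups. So it will be enough to shrink a nonsolvable group while keeping some of its even order.

\begin{definition}[Good subgroup]
A subgroup $K$ of a nonsolvable group $H$ is \emph{good} if $\Rad(H)\le K<H$ and $|K:\Rad(H)|$ is even.
\end{definition}

We use the Feit--Thompson theorem that groups of odd order are solvable \cite{FT}. We also use a consequence of the classification: the outer automorphism group of a finite simple group is solvable \cite[Ch.~5]{KL}.

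\begin{lemma}\label{lem:perm}
Suppose $T=H/\Rad(H)$ is nonabelian simple, and we are given a nontrivial action of $T$ on an ordered set of polynomial size. Then a certifiable operation returns a good subgroup of $H$.
\end{lemma}
\begin{proof}
The action is faithful and $T$ contains an involution, so some element interchanges two points. Find the first such pair $\{a,b\}$ by computing orbits on ordered pairs. Its setwise stabilizer, which Schreier's lemma computes, has even order in $T$. It is proper because $T$ has no subgroup of index $2$.
\end{proof}

A group $S$ is \emph{quasisimple} if it is perfect and $S/Z(S)$ is simple. In the next three lemmas, $S\le\GL_n(p)$ is quasisimple and irreducible on $W=\F_p^n$. We put $Z=Z(S)$ and $T=S/Z$. By Schur's lemma, $Z$ is cyclic of order prime to $p$.

\begin{lemma}\label{lem:cases}
There is an absolute constant $c$ such that one of the following holds.
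\begin{enumerate}
\item[(A)] $|T|\le n^c$.
\item[(B)] $T$ is an alternating group of degree between $9$ and $n^c$, or a classical group whose natural module has dimension at least $9$ and at most $n^c$ vectors.
\item[(C)] $S$ is a central quotient of a quasisimple group $\bG^F$, where $\bG$ is a simple simply connected algebraic group in characteristic $p$ and $F$ is a Steinberg endomorphism.
\end{enumerate}
\end{lemma}
\begin{proof}
The group $T$ has a nontrivial projective representation of degree at most $n$ over $\overline{\F}_p$. We go through the classification, using \cite[Ch.~5]{KL}. If $T=A_m$ with $m\ge9$, then $m\le n+2$. If $T$ has Lie type and rank $\ell$ over $\F_r$ with $p\nmid r$, then $r^\ell\le n^{O(1)}$ by \cite{LS}. This gives (A) for bounded rank and (B) otherwise. If $T$ has Lie type in characteristic $p$, then with finitely many exceptions $\bG^F$ is its full covering group, which gives (C). The finitely many remaining groups satisfy (A), since $n\ge2$.
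\end{proof}

The next lemma contains all that we need about case (C). For the standard results quoted in its proof, see \cite{MT} and \cite[Ch.~5]{KL}.

\begin{lemma}\label{lem:lie}
In case (C) the following hold.
\begin{enumerate}
\item Under conjugation by $S$, the space $\End_{\F_p}(W)$ has a nontrivial composition factor $M$ on which $Z$ acts trivially, with $|M|\le4|T|(1+\log_2|T|)$.
\item If $y\in S$ has order prime to $p$, there are $\alpha\in\Aut(S)$ and $b\in\GL_n(p)$ with $\alpha(y)=y^{-1}$ and $bsb^{-1}=\alpha(s)^{-\top}$ for all $s\in S$.
\item If $p$ is odd, a Sylow $p$-subgroup of $T$ is not self-normalizing.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\ell$ be the rank of $\bG$, so that $|Z(\bG^F)|\le\ell+1$ and $\ell\le\log_2|T|$. Write $F$ as the $q$-Frobenius map composed with a diagram automorphism. For the Suzuki and Ree groups, let $F^2$ be the $q$-Frobenius map instead.

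(1) Let $W_1$ be an irreducible summand of $W\otimes\overline{\F}_p$. By Steinberg's restriction and tensor product theorems, $W_1$ is a tensor product of Frobenius twists of irreducible $\bG$-modules with $p$-restricted highest weights. Let $L(\lambda)$ with $\lambda\ne0$ be one of these modules. A Frobenius twist of $\End(L(\lambda))$ is then a submodule of $\End(W_1)$.

The differential $\mathrm{Lie}(\bG)\to\End(L(\lambda))$ is $\bG$-equivariant. It is nonzero on the root vector of any simple root $\beta$ with $0<\langle\lambda,\beta^\vee\rangle<p$. So its image has a composition factor $L(\mu)$ with $\mu$ a dominant root. The center of $\bG$ acts trivially on $L(\mu)$, and $\dim L(\mu)\le\dim\bG$. The perfect group $\bG^F$ acts nontrivially on $L(\mu)$, and hence on one of its $\bG^F$-composition factors. All these factors occur in $\End_{\F_p}(W)\otimes\overline{\F}_p$, whose set of constituents is closed under Frobenius twists.

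The semisimplification of $L(\mu)$ as a $\bG^F$-module is realizable over $\F_q$. For the Suzuki and Ree groups this holds because $\bG^F\le\bG(\F_q)$. For the others it holds because diagram automorphisms fix $\mu$. Viewing this module over $\F_p$, we obtain a nontrivial composition factor $M$ of $\End_{\F_p}(W)$, trivial on $Z$, with $|M|\le q^{\dim L(\mu)}$.

It remains to see that $q^{\dim L(\mu)}\le4|\bG^F|$. Outside the Suzuki and Ree types, the order formula gives
\[|\bG^F|\ge q^{\dim\bG}\prod_{i\ge2}(1-2^{-i})^2\ge q^{\dim\bG}/4.\]
For ${}^2B_2$, ${}^2G_2$ and ${}^2F_4$, the dimension of $L(\mu)$ is $4$, $7$ and $26$, while $|\bG^F|$ is at least $q^5/2$, $q^7/2$ and $q^{26}/2$, respectively.

(2) Let $w_0$ be the longest element of the Weyl group, and let $\gamma$ be the graph automorphism of $\bG$ that induces $-w_0$. It is the identity when $w_0=-1$, and it commutes with $F$. On a maximal torus it acts as $t\mapsto w_0(t)^{-1}$, so $\gamma(s)$ is $\bG$-conjugate to $s^{-1}$ for every semisimple $s$. Centralizers of semisimple elements of $\bG$ are connected. By the Lang--Steinberg theorem, the conjugacy therefore holds in $\bG^F$ when $s\in\bG^F$.

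In particular $\gamma$ inverts the center, so it descends to $S$. There it sends each element of order prime to $p$ to a conjugate of its inverse. The irreducible representations $s\mapsto s$ and $s\mapsto\gamma(s)^{-\top}$ thus have the same Brauer character, and so are equivalent over $\F_p$. Compose $\gamma$ with an inner automorphism to get $\alpha$.

(3) A Sylow $p$-subgroup of $\bG^F$ is normalized by a maximally split torus, and it suffices to show that this torus is not central. For ${}^2G_2$ it has order $q-1$ and the center is trivial. Otherwise its order is a product of factors $q^a-1\ge2^a$ whose exponents sum to $\ell$. This exceeds $\ell+1$ when $\ell\ge2$. When $\ell=1$ we have $q\ge5$, so $q-1>2$.
\end{proof}

\begin{lemma}\label{lem:quasi}
A certifiable operation returns a good subgroup of any irreducible quasisimple $S\le\GL_n(p)$.
\end{lemma}
\begin{proof}
We represent subgroups of $T$ by their preimages in $S$, and we name elements of $T$ by applying Theorem \ref{thm:solvable}(1) to cosets of $Z$. We need a proper subgroup of $T$ of even order. By Fact \ref{fact:babai}, the prover can certify whether (A) or (B) holds. We use the first case that applies.

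In case (A), the prover lists $T\setminus\{1\}$. Apply Lemma \ref{lem:perm} to the conjugation action on this set, ordered by names.

In case (B), let $T_0$ be the standard copy of $T$. Let $D_0\subset T_0$ consist of the $3$-cycles or of the long root elements. The latter are the transvections in the linear, symplectic and unitary groups. In the orthogonal groups they are the maps $w\mapsto w+(w,u)v-(w,v)u$, where $u,v$ span a totally singular plane. The set $D_0$ can be listed in polynomial time and generates $T_0$. Since the degree or dimension is at least $9$, it is invariant under $\Aut(T_0)$ \cite[Ch.~2]{KL}.

Write $T_0$ as a group of permutation matrices of polynomial size, using its action on points or on projective points. The prover sends $J\le S\times T_0$ and certifies that both projections are onto and that $|J|=|S|$. Then $J$ is the graph of an epimorphism, which induces an isomorphism $T\to T_0$. Using membership certificates for $J$, the prover lists the preimage $D\subset T$ of $D_0$. This set does not depend on $J$. Apply Lemma \ref{lem:perm} to the conjugation action on $D$, ordered by names.

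In case (C) we proceed in three steps.

\emph{Step 1: a nontrivial proper subgroup.} Consider the factors in the composition series of $\End_{\F_p}(W)$ on which $Z$ acts trivially and $S$ does not. Let $M$ be the first one of least dimension. Go through its nonzero vectors $v_1,v_2,\dots$ in order. Stop at the first $v_i$ that has a nontrivial stabilizer in $T$ or lies in the orbit of an earlier vector $v_j$.

The process does stop, because $T\neq1$. The vectors before $v_i$ lie in distinct orbits of size $|T|$, so $(i-1)|T|\le|M|$. By Lemma \ref{lem:lie}(1), $i=O(\log|T|)$.

If $v_i$ has a nontrivial stabilizer, call it $K$. It is proper since $M$ is irreducible and nontrivial. Otherwise $j$ is unique and exactly one element of $T$ maps $v_j$ to $v_i$. Let $K$ be the cyclic group it generates. In both cases $1<K<T$.

\emph{Step 2: an element of order prime to $p$.} While $K$ is a $p$-group of odd order, replace it by $N_T(K)$. This is proper because $T$ is simple. It is strictly larger than $K$: this is standard when $K$ is not a Sylow subgroup, and is Lemma \ref{lem:lie}(3) when it is. If $|K|$ is now even, output $K$.

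Otherwise $K$ is solvable and is not a $p$-group. Let $r$ be the least prime other than $p$ that divides $|K|$. It is odd, and the prover certifies it by factoring $|K|$. Theorem \ref{thm:solvable}(3), applied to the preimage of $K$, gives $y\in S$ of order $r$ modulo $Z$. The order of $y$ is prime to $p$. Put $Y=\langle y,Z\rangle$. The subgroup $N_T(Y/Z)$ is proper, and we output it if its order is even.

\emph{Step 3: an involutory automorphism.} Now $N_T(Y/Z)$ has odd order. Let $\Delta\le\GL_{2n}(p)$ consist of the block diagonal and block antidiagonal matrices with $n\times n$ blocks. Embed $S$ in $\Delta$ by $s\mapsto\hat s=\mathrm{diag}(s,s^{-\top})$. By Lemma \ref{lem:tools} we can certify
\[C=C_\Delta(\hat S),\qquad N=N_\Delta(\hat S)\cap N_\Delta(\hat Y).\]
An automorphism of the perfect group $S$ that is trivial on $T$ is trivial. So $N_\Delta(\hat S)/C$ embeds in $\Aut(T)$.

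We claim that $N$ is solvable. By Schur's lemma, $C$ has an abelian subgroup of index at most $2$. The inner automorphisms in $N/C$ come from $N_T(Y/Z)$, which has odd order. The quotient of $N/C$ by these lies in the outer automorphism group of $T$, which is solvable. This proves the claim.

Next, $|N:C|$ is even. With $\alpha$ and $b$ from Lemma \ref{lem:lie}(2), the matrix
\[\begin{pmatrix}0&b^{-\top}\\ b&0\end{pmatrix}\]
conjugates $\hat s$ to $\widehat{\alpha(s)}$. So it lies in $N$ and inverts $yZ$, an element of odd prime order.

Theorem \ref{thm:solvable}(3) now gives $g\in N$ of order $2$ modulo $C$. It induces an automorphism $\tau$ of $T$ of order $2$. We output the fixed subgroup $C_T(\tau)$, whose preimage in $\hat S$ is the certifiable group $N_{\hat S}(\langle g,C\rangle)$. It is proper because $\tau\ne1$. Its order is even because $\tau$ pairs up the other elements of $T$, and $|T|$ is even.
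\end{proof}

We now remove the assumptions on the group.

\begin{lemma}\label{lem:good}
A certifiable operation returns a good subgroup of any nonsolvable $H\le\GL_n(p)$.
\end{lemma}
\begin{proof}
Let $R$ and the $H_i$ be as in Lemma \ref{lem:tools}(5), so that $\Rad(H_i)=R$. If $K_i$ is good in $H_i$ for each $i$, then the $K_i$ together generate a good subgroup of $H$. It does not depend on the order in which the $H_i$ are listed. We may therefore assume that $H/R$ is a nonabelian simple group $T$.

Start with $L=H$ and repeatedly apply the first rule that fits. Each rule preserves $L/\Rad(L)\cong T$.
\begin{enumerate}
\item If $L$ is not perfect, replace it by $[L,L]$.

\item If $L$ is reducible, replace it by its image on the first nontrivial factor of its composition series. Such a factor exists since $L$ is not a $p$-group. The kernel lies in $\Rad(L)$. Otherwise the kernel would map onto $T$, and the image would be both perfect and solvable, hence trivial.

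\item If $\Rad(L)$ is not central, take $m$ from Lemma \ref{lem:small} and list its orbit $\Omega$. If $\Rad(L)$ is transitive on $\Omega$, then $L_m\Rad(L)=L$, and we replace $L$ by the stabilizer $L_m$. If not, $T$ permutes the two or more $\Rad(L)$-orbits on $\Omega$ transitively. Order them by their first elements and finish with Lemma \ref{lem:perm}.

\item Otherwise $L$ is irreducible and quasisimple. Finish with Lemma \ref{lem:quasi}.
\end{enumerate}
Each replacement decreases the order or the dimension and increases neither, so there are polynomially many. Finally, carry the good subgroup back to $H$. Undo rules 1 and 3 by multiplying by the radical of the previous group, and undo rule 2 by taking the preimage.
\end{proof}

\begin{theorem}\label{thm:sylow}
A certifiable operation returns a Sylow $2$-subgroup of any $H\le\GL_n(p)$.
\end{theorem}
\begin{proof}
Start with $P=1$. While $|H:P|$ is even, enlarge the $2$-group $P$ as follows. Put $K=N_H(P)$. Since $P$ is not a Sylow subgroup, $|K:P|$ is even. While $K$ is nonsolvable, replace it by its good subgroup from Lemma \ref{lem:good}. Because $P\le\Rad(K)$, this keeps $P$ normal in $K$ and of even index. Once $K$ is solvable, Theorem \ref{thm:solvable}(3) gives $t\in K$ of order $2$ modulo $P$. Replace $P$ by $\langle P,t\rangle$. Each loop runs at most $n^2\log_2p$ times.
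\end{proof}

\section{Pseudo-deterministic-$\AM$ algorithm for isomorphism problems}

In this section we prove our main theorems.

\begin{theorem}\label{thm:coset}
There is a certifiable operation $\rep$ such that $\rep(X)\in X$ for every coset $X$ of every subgroup of $\GL_n(p)$.
\end{theorem}
\begin{proof}
Let $X=xH$. The groups $H$ and $H'=xHx^{-1}$ depend only on the set $X$. If $H$ is solvable, use Theorem \ref{thm:solvable}(1). Otherwise let $P\le H$ and $P'\le H'$ be given by Theorem \ref{thm:sylow}, and put
\[X_1=\{g\in X:\ gPg^{-1}=P'\}.\]
Both $xPx^{-1}$ and $P'$ are Sylow $2$-subgroups of $H'$, and $X=H'x$. So $X_1$ is nonempty by Sylow's theorem. It is a coset of $N_H(P)$, and it is certifiable by Lemma \ref{lem:tools}(3).

If $P$ were normal in $H$, then $H/P$ would have odd order and $H$ would be solvable. Hence $|X_1|\le|X|/2$. Replace $X$ by $X_1$ and repeat, at most $n^2\log_2p$ times.
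\end{proof}

\begin{theorem}\label{thm:iso}
Consider any family of length-preserving polynomial-time actions of matrix groups on strings. The following search problem is in $\psd\AM$. The input is an explicit field $\F_{p^e}$ with $p$ in unary, generators of a group $G\le\GL_n(p^e)$ in the family, and strings $a,b$. A solution is an element $g\in G$ with $g\cdot a=b$.
\end{theorem}
\begin{proof}
Use the given basis of the field to regard $G$ as a subgroup of $\GL_{ne}(p)$. The prover sends some solution $g_0$ with a certificate that $g_0\in G$. If there is no solution, this check always fails. The prover then certifies the stabilizer $G_a$ by Lemma \ref{lem:tools}(1). The coset $X=g_0G_a$ is the set of all solutions, whichever $g_0$ was sent. The prover certifies $\rep(X)$, which is the canonical solution. Lemma \ref{lem:compose}(b) completes the proof.
\end{proof}

Taking $G=\GL_{n_1}(q)\times\GL_{n_2}(q)\times\GL_{n_3}(q)$, acting on three-dimensional arrays, gives tensor isomorphism. Other choices give isomorphism of algebras, equivalence of polynomials of bounded degree, isometry of alternating matrix spaces, and equivalence of linear and rank-metric codes. Permutation matrices in $\GL_n(2)$ give graph isomorphism. Using Lemma \ref{lem:tools}(2) for the stabilizer, the same proof also finds a canonical matrix that conjugates one given subgroup of $\GL_n(q)$ to another.

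\section{Pseudo-deterministic-$\AM$ algorithm for lattice isomorphism}

In this section we treat an action of the infinite group $\GL_n(\Z)$. A lattice is given by its Gram matrix $Q$, a positive definite integer matrix. An \emph{isomorphism} from $Q$ to $Q'$ is a matrix $U\in\GL_n(\Z)$ with $U^\top Q'U=Q$.

The lengths of the columns of $U$ are prescribed by $Q$. Hence isomorphisms have polynomial bit length and $\Aut(Q)$ is finite. By Minkowski's lemma, reduction modulo $3$ is injective on every finite subgroup of $\GL_n(\Z)$. We denote this reduction by a bar. The next protocol adapts the Gram matrix sampling of \cite{HR,DvW}.

\begin{lemma}\label{lem:autlattice}
The operation $Q\mapsto\overline{\Aut(Q)}\le\GL_n(3)$ is certifiable.
\end{lemma}
\begin{proof}
The prover sends integer lifts of the claimed generators, and the verifier checks that they preserve $Q$. Let $K\le\Aut(Q)$ be the group they generate. It remains to test that $K=\Aut(Q)$.

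The verifier privately samples $Y\in\Z^{n\times n}$ with independent columns, giving a column $y$ probability proportional to $\exp(-\pi y^\top Qy/s^2)$. For a sufficiently large $s$ of polynomial bit length, this distribution can be sampled in polynomial time within statistical distance $0.05$ \cite{GPV}.

For large $s$, the matrix $Y$ is also singular with probability at most $0.05$. To see this, take a proper subspace and a coordinate vector $e_i$ outside it. Each line $y+\Z e_i$ meets the subspace at most once. Conditioned on such a line, each point has probability $O(\sqrt{Q_{ii}}/s)$. Apply this to each column and the span of the earlier ones.

If $Y$ is singular, the verifier accepts. Otherwise it sends $Y^\top QY$ and the Hermite normal form of the lattice generated by the rows of $Y$. The prover answers with a matrix $Y'$. The verifier checks that $Y'$ is invertible over the rationals and that $A=Y(Y')^{-1}\in\Aut(Q)$. It reveals $A$ and demands a certificate that $\bar A\in\bar K$. By injectivity, one exists exactly when $A\in K$.

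Two nonsingular matrices give the same message exactly when they differ by left multiplication by an element of $\Aut(Q)$. So if $K=\Aut(Q)$, the prover always succeeds by choosing any $Y'$ that gives the same message. The ideal distribution of $Y$ is invariant under $\Aut(Q)$. Hence, given the message and any $Y'$ that passes the check, $A$ is uniform in $\Aut(Q)$. If $K$ is a proper subgroup, the verifier therefore accepts with probability at most $0.5+0.05+0.05$.

This constant-round private-coin protocol can be converted to an $\AM$ protocol \cite{GS,BM}.
\end{proof}

\begin{theorem}\label{thm:lattice}
Finding an isomorphism between two lattices is in $\psd\AM$.
\end{theorem}
\begin{proof}
The prover sends an isomorphism $U$ and certifies $\overline{\Aut(Q)}$. The set of all isomorphisms is $U\Aut(Q)$, and reduction modulo $3$ maps it bijectively onto the coset $X=\bar U\,\overline{\Aut(Q)}$. The prover certifies $\rep(X)$ by Theorem \ref{thm:coset}, and the verifier checks that $\bar U=\rep(X)$. Exactly one isomorphism satisfies this condition. Now apply Lemma \ref{lem:compose}(b).
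\end{proof}

\section{Structural Results}

In \cite{GGH}, $\psd\AM$ is characterized by reductions to promise problems in $\AM\cap\coAM$. For our problems, no promise is needed.

\begin{corollary}\label{cor:oracle}
Each of the following can be done in deterministic polynomial time with an oracle for a language in $\AM\cap\coAM$: finding an isomorphism between tensors, algebras or polynomials of bounded degree over $\F_{p^e}$, with $p$ in unary; and finding an isomorphism between lattices.
\end{corollary}
\begin{proof}
Let $L$ consist of the pairs $(x,i)$ such that the instance $x$ has a solution and bit $i$ of its canonical solution is $1$. If $x$ has a solution, the prover certifies the canonical one, which settles membership in $L$ either way. If it has none, the prover shows this by Lemma \ref{lem:tools}(1), or by \cite{HR} for lattices. So $L\in\AM\cap\coAM$, and the algorithm queries the bits one at a time.
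\end{proof}

\section{Discussion and Open Problems}

\paragraph{Large characteristic:} Our verifier runs in time polynomial in $p$, and not in $\log p$. The serious obstacle is Fact \ref{fact:shoup}. For large $p$, even a canonical primitive root modulo $p$ is not known to be certifiable \cite{Gro,GGH}. Can Theorem \ref{thm:coset} be proved without one?

\paragraph{The power of the prover:} For graphs, the prover in \cite{GGH} needs only a graph isomorphism oracle. We have not bounded the power of our prover. Does tensor isomorphism have a constant-round pseudo-deterministic proof whose prover uses only a tensor isomorphism oracle?

\paragraph{Canonical forms:} We choose a canonical isomorphism between two given objects. Choosing a canonical member of an isomorphism class is a different task, and we do not know whether it is in $\psd\AM$ even for graphs.

\paragraph{Avoiding the classification:} It would be interesting to prove Theorem \ref{thm:coset} without the classification of finite simple groups.

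\end{document}
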